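# A short proof of the classification of $\mathfrak{sl}_2$-Harish-Chandra modules over the Takiff and Schrödinger algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazorchuk and Mrđen classified the simple modules over the Takiff algebra of $\mathfrak{sl}_2$ and over the Schrödinger algebra that are locally finite over $\mathfrak{sl}_2$. We give one short, elementary proof of both classifications. On $\mathfrak{sl}_2$-highest weight vectors of a given weight, a central element factors as a raising operator times a lowering operator, and the classification follows from this identity. We also recover their results on extensions, tensor products and annihilators of these modules.

## 1. The theorem

We work over $\mathbb C$. Let $\mathfrak g=\mathfrak{sl}_2=\langle e,h,f\rangle$, and let $L(k)$ be its simple module of dimension $k+1$. Let $\mathfrak L=\mathfrak g\ltimes\mathfrak r$ be one of the following Lie algebras, and put $U=U(\mathfrak L)$.

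**(T) The Takiff algebra.** The ideal $\mathfrak r=\langle\bar e,\bar h,\bar f\rangle$ is an abelian copy of the adjoint module. Put
$$Z=\bar h^2+4\bar e\bar f,\qquad C=\bar hh+2\bar fe+2\bar ef .$$

**(S) The Schrödinger algebra.** Here $\mathfrak r=\langle p,z,q\rangle$, the element $z$ is central, and
$$[p,q]=z,\quad [h,p]=[e,q]=p,\quad [f,p]=-[h,q]=q,\quad [e,p]=[f,q]=0 .$$
Put
$$Z=z,\qquad C=(h^2+h+4fe)z-2(fp^2-eq^2-hpq).$$

In both cases $Z$ and $C$ are the standard central elements of $U$. We do not need to know that they generate the centre.

To treat the two cases together, write
$$(u,t,y;\,d)=(\bar e,\bar h,\bar f;\,2)\ \text{ in (T)},\qquad (u,t,y;\,d)=(p,z,q;\,1)\ \text{ in (S)}.$$
Thus $u,t,y$ have $h$-weights $d,0,-d$, and $[e,u]=0$.

An $\mathfrak L$-module is *$\mathfrak g$-finite* if over $\mathfrak g$ it is a direct sum of modules $L(k)$. Its *minimal type* is the least $k$ that occurs. It is a *$\mathfrak g$-Harish-Chandra module* if, in addition, all multiplicities are finite.

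We recall the modules defined in [MM]. The Verma module $\Delta=\Delta(\mu,\lambda)$ has a generator $\mathbf 1$ with defining relations
$$e\mathbf 1=u\mathbf 1=0,\qquad h\mathbf 1=\mu\mathbf 1,\qquad t\mathbf 1=\lambda\mathbf 1 .$$
It has the basis $f^iy^j\mathbf 1$, $i,j\ge0$. Applying $Z$ and $C$ to $\mathbf 1$ shows that on $\Delta$
$$(Z,C)=\big(\lambda^2,\ (\mu+2)\lambda\big)\ \text{ in (T)},\qquad (Z,C)=\big(\lambda,\ (\mu+1)(\mu+2)\lambda\big)\ \text{ in (S)}.\tag{1}$$

Since $\operatorname{ad}f$ is locally nilpotent on $U$, we have the Ore localization $\Delta[f^{-1}]$, with basis $f^iy^j\mathbf 1$, $i\in\mathbb Z$, $j\geq 0$. Since $\operatorname{ad}e$ is locally nilpotent,
$$E(\mu,\lambda)=\{w\in\Delta[f^{-1}]/\Delta:\ \dim\mathbb C[e]w<\infty\}$$
is an $\mathfrak L$-module. It is the *Enright–Arkhipov completion* of $\Delta$. For $n\in\mathbb Z$ and $\lambda\ne0$ put
$$V(n,\lambda)=E(n-2,\lambda)\ \text{ in (T)},\qquad 
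V(n,\lambda)=\begin{cases}E(n-1,\lambda),&n\ge0\\ E(n-2,\lambda),&n\le0\end{cases}\ \text{ in (S)}.$$
In (S) there are two definitions for $n=0$. The proof applies to both and shows that they are isomorphic.

**Theorem** (Mazorchuk–Mrđen [MM, Theorems 23, 30, 47, 53]).

1. *Each $V(n,\lambda)$ is simple, and over $\mathfrak g$ it is isomorphic to $\bigoplus_{j\ge0}L(|n|+jd)$.*
2. *We have $V(n,\lambda)\cong V(-n,-\lambda)$ in (T) and $V(n,\lambda)\cong V(-n,\lambda)$ in (S). There are no other isomorphisms between modules with different parameters.*
3. *Let $V$ be a simple $\mathfrak g$-finite module of minimal type $n$, and let $\chi$ be the scalar by which $Z$ acts. If $\chi=0$, then $V\cong L(n)$ with $\mathfrak r$ acting as zero. If $\chi\ne0$, then $V\cong V(n,\lambda)$, where $\lambda$ is a square root of $\chi$ in (T) and $\lambda=\chi$ in (S).*

*In particular, the simple $\mathfrak g$-Harish-Chandra modules are exactly the $L(n)$ and the $V(n,\lambda)$.*

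## 2. Earlier proofs, and what is new

The proof in [MM] treats the two algebras in turn. Its main steps are:

- an analysis of the universal modules $Q(n,\chi)$, using Kostant's theorem in (T);
- a decomposition of $\Delta$ over $\mathfrak g$ into Verma modules and projective modules of category $\mathcal O$;
- a proof that completion commutes with tensoring by finite-dimensional modules;
- a calculation in the localized module, which proves simplicity;
- a decomposition of $\Delta\otimes L(n)$, and from it a decomposition of $Q(n,\chi)$.

As noted in [MM], the list of simple modules can also be extracted, with some effort, from the classifications of all simple weight modules by Bavula and Lu [BL1, BL2].

Each algebra also belongs to a more general theory. The algebra (T) is the complexified Lie algebra of the Euclidean group of $\mathbb R^3$. Its representations are classical: see Miller [Mil], and Champetier–Delorme [CD] for general Cartan motion groups. One can reach the list by Mackey's method, using the description of equivariant sheaves on homogeneous spaces, but this needs $\mathfrak r$ to be abelian. For (S), one can use the Morita equivalence with a deformed preprojective algebra of an infinite quiver [Mon], which extends [CBH]. Each of these two routes relies on an equivalence of categories, covers one algebra, and leaves the identification with the completions still to be made.

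**What is new here is the proof.** It covers both algebras at once, with the modules exactly as defined in [MM], and it needs none of the five steps above. Beyond the definitions in §1, it uses only the PBW theorem, Schur's lemma and finite-dimensional $\mathfrak{sl}_2$-theory. Its main calculation is Lemma 2, which takes one displayed line for each algebra. That lemma gives simplicity, uniqueness, the $\mathfrak g$-types and the case $\chi=0$ together. About the completions, we then need only that they are nonzero, $\mathfrak g$-finite and multiplicity-free, which can be read off from their weights.

The use of raising and lowering operators on highest weight vectors is an old idea: ours are step operators in the sense of Mickelsson [Mic]. Lowering operators, including $pf-kq$, also appear in the simplicity proofs of [MM] for particular modules. The relations in Lemma 2 have the form of those of a generalized Weyl algebra [Bav].

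Section 3 contains the whole proof. Section 4 derives the further results of [MM] mentioned in the abstract. We do not discuss the partial results of [MM] on other Lie algebras.

## 3. The proof

For a $\mathfrak g$-finite module $M$ put
$$M_k=\{v\in M:\ ev=0,\ hv=kv\}.$$
These spaces vanish for $k<0$ and generate $M$ over $\mathfrak g$. Clearly $uM_k\subseteq M_{k+d}$. For $v\in M_k$, define a vector $bv$ and a central element $\varphi(k)$ by
$$\begin{aligned}
\text{(T)}\qquad bv&=4\big(k(k-1)\bar f-(k-1)\bar hf-\bar ef^2\big)v, &\qquad \varphi(k)&=k^2Z-C^2;\\
\text{(S)}\qquad bv&=2(pf-kq)v, & \varphi(k)&=k(k+1)Z-C.
\end{aligned}$$
On each $M_k$ the operator $b$ is given by an element of $U$. So it preserves submodules and commutes with homomorphisms.

**Lemma 1.** *Let $v\in M_k$. Then $bv\in M_{k-d}$, and $\mathfrak r\,U(\mathfrak g)v$ lies in the $\mathfrak g$-module generated by $uv$, $bv$, $Zv$ and $Cv$.*

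*Proof.* Assume $v\neq0$, so that $U(\mathfrak g)v\cong L(k)$. Consider the following weight vectors of $\mathfrak r\otimes U(\mathfrak g)v$:
$$\begin{aligned}
\text{(T)}\quad&\bar e\otimes v,&&k\bar h\otimes v+2\bar e\otimes fv,&&k(k-1)\bar f\otimes v-(k-1)\bar h\otimes fv-\bar e\otimes f^2v;\\
\text{(S)}\quad&p\otimes v,&&z\otimes v,&&p\otimes fv-kq\otimes v.
\end{aligned}$$
They are killed by $e$, because $efv=kv$ and $ef^2v=2(k-1)fv$. By the Clebsch–Gordan rule, the nonzero ones are the highest weight vectors of all the simple summands of $\mathfrak r\otimes U(\mathfrak g)v$. The action map $\mathfrak r\otimes U(\mathfrak g)v\to M$ is a $\mathfrak g$-homomorphism. It sends these vectors to $uv,\ Cv,\ \frac14bv$ in (T), and to $uv,\ Zv,\ \frac12bv$ in (S). ∎

**Lemma 2.** *For $v\in M_k$ we have*
$$ubv=\varphi(k)v,\qquad buv=\varphi(k+d)v .$$

*Proof.* In (T), the element $C$ preserves $M_k$ and acts there as $k\bar h+2\bar ef$. Using $f\bar h=\bar hf+2\bar f$ and $f\bar e=\bar ef-\bar h$, we get
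$$C^2v=(k\bar h+2\bar ef)^2v=k^2\bar h^2v+4\bar e\big(k\bar f+(k-1)\bar hf+\bar ef^2\big)v=k^2Zv-\bar e\,bv .$$
In (S), we have $[f,p^2]=pq+qp=[e,q^2]$, so $fp^2-eq^2=p^2f-q^2e$. Hence
$$Cv=k(k+1)zv-2p^2fv+2kpqv=k(k+1)Zv-p\,bv .$$
This proves the first identity.

Applying it to $uv$ gives $u\big(buv-\varphi(k+d)v\big)=0$. So the second identity holds whenever $u$ acts injectively. This is the case for the $\mathfrak g$-finite module $U\otimes_{U(\mathfrak g)}L(k)=U(\mathfrak r)\otimes L(k)$, since $U(\mathfrak r)$ is a domain. Every $v\in M_k$ is the image of the highest weight vector of $1\otimes L(k)$ under a homomorphism from this module to $M$. So the second identity holds in general. ∎

**Proposition 3.** *Let $M\ne0$ be a $\mathfrak g$-finite module on which $Z,C$ act by scalars $\chi,\gamma$, so that each $\varphi(k)$ is a scalar. Let $n$ be the minimal type of $M$, and let $0\ne v\in M_n$. Then $\varphi(n)=0$, and the following hold.*

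*(a) If $\chi=0$ and $M$ is simple, then $M\cong L(n)$ and $\mathfrak rM=0$.*

*(b) If $\chi\ne0$, then $M=UM_n$. The submodule $Uv$ is simple, and over $\mathfrak g$ it is isomorphic to $\bigoplus_{j\ge0}L(n+jd)$. Both $n$ and the isomorphism class of $Uv$ depend only on $(\chi,\gamma)$.*

*Proof.* We have $bv\in M_{n-d}=0$, so $\varphi(n)=0$ by Lemma 2. Put $v_j=u^jv\in M_{n+jd}$. By Lemma 2 again,
$$uv_j=v_{j+1},\qquad bv_0=0,\qquad bv_j=\varphi(n+jd)\,v_{j-1}\quad(j\ge1).\tag{2}$$
Lemma 1 now shows that $\sum_{j\ge0}U(\mathfrak g)v_j$ is an $\mathfrak L$-submodule. It therefore equals $Uv$.

(a) If $\chi=0$, then $\varphi$ is constant. Hence $\varphi=0$ and $\gamma=0$. By (2) and Lemma 1, $\sum_{j\ge1}U(\mathfrak g)v_j$ is also a submodule. It contains no copy of $L(n)$, so it is zero. Thus $M=U(\mathfrak g)v$ and $uv=bv=Zv=Cv=0$. Lemma 1 gives $\mathfrak rM=0$.

(b) If $\chi\ne0$, then $\varphi$ is injective on $\mathbb Z_{\ge0}$. So $n$ is its only zero there, and $(\chi,\gamma)$ determines $n$. For $k>n$, Lemma 2 gives $M_k=ubM_k\subseteq uM_{k-d}$. By induction on $k$, we get $M=UM_n$.

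By (2), $b^jv_j$ is a nonzero multiple of $v$. So each $v_j$ is nonzero and generates $Uv$. In particular, $Uv\cong\bigoplus_{j\geq 0}L(n+jd)$ over $\mathfrak g$. These summands are pairwise non-isomorphic, so every nonzero submodule of $Uv$ contains some $v_j$. Hence $Uv$ is simple.

Finally, let $(M',v')$ be another such pair with the same $(\chi,\gamma)$, and hence the same $n$. By what we have just proved, $(v,v')$ generates a simple submodule of $M\oplus M'$. It projects onto both $Uv$ and $Uv'$, so $Uv\cong Uv'$. ∎

It remains to show that the modules of Proposition 3(b) exist and are the completions.

**Lemma 4.** *For $\mu\in\mathbb Z$, the module $E(\mu,\lambda)$ is $\mathfrak g$-finite, multiplicity-free over $\mathfrak g$, and nonzero.*

*Proof.* The module $\Delta[f^{-1}]/\Delta$ has the basis of weight vectors $f^{-i}y^j\mathbf 1$, $i\ge1$, $j\ge0$. So $f$ is locally nilpotent on it. The kernel of $f$ has the basis $w_j=f^{-1}y^j\mathbf 1$, whose weights $\mu+2-jd$ are distinct and at most $\mu+2$.

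For $w\in E(\mu,\lambda)$, the space $U(\mathfrak g)w=\mathbb C[f]\,\mathbb C[h]\,\mathbb C[e]w$ is therefore finite-dimensional. Thus $E(\mu,\lambda)$ is $\mathfrak g$-finite. It is multiplicity-free because its lowest weight vectors lie in $\ker f$.

Choose $j$ so large that $w_j$ has weight $-k$ with $k>|\mu|$. The usual formula $fe^mw_j=m(k-m+1)e^{m-1}w_j$ shows that $e^{k+1}w_j\in\ker f$. This vector has weight $k+2>\mu+2$, so it is zero. Hence $0\ne w_j\in E(\mu,\lambda)$. ∎

**Proof of the Theorem.** Central elements act on $E(\mu,\lambda)$ by the same scalars as on $\Delta(\mu,\lambda)$. So by (1), on $V(n,\lambda)$ we have
$$(Z,C)=(\lambda^2,\ n\lambda)\ \text{ in (T)},\qquad (Z,C)=\big(\lambda,\ |n|(|n|+1)\lambda\big)\ \text{ in (S)}.\tag{3}$$
In both cases the only zero of $\varphi$ in $\mathbb Z_{\ge0}$ is $|n|$. By Lemma 4 and Proposition 3(b), the space $V(n,\lambda)_{|n|}$ is one-dimensional and generates $V(n,\lambda)$. Part 1 now follows from Proposition 3(b).

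By the same proposition, two simple $\mathfrak g$-finite modules with $Z\neq0$ are isomorphic if and only if $Z$ and $C$ act on them by the same scalars. With (3), this proves part 2.

For part 3, Schur's lemma (valid for simple modules of countable dimension over $\mathbb C$) shows that $Z,C$ act on $V$ by scalars $\chi,\gamma$. If $\chi=0$, apply Proposition 3(a). If $\chi\ne0$, the equation $\varphi(n)=0$ reads $\gamma^2=n^2\chi$ in (T) and $\gamma=n(n+1)\chi$ in (S). Thus $(\chi,\gamma)$ is the pair (3) for some $\lambda$ as in the statement, and $V\cong V(n,\lambda)$. ∎

## 4. Consequences

Nothing in this section is needed for the Theorem.

**Corollary 5.** *A $\mathfrak g$-finite module $M$ on which $Z$ acts by a nonzero scalar is semisimple.*

*Proof.* By Proposition 3(b), each eigenspace of $C$ is a sum of simple modules. So it suffices to show that $C$ is diagonalizable on each $M_k$.

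Lemma 2 gives $\varphi(k)M_k\subseteq uM_{k-d}$. Hence $M_k$ is killed by the product $\varphi(k)\varphi(k-d)\varphi(k-2d)\cdots$, taken over nonnegative arguments. As a polynomial in $C$, this product has simple roots, apart from a possible factor $\varphi(0)=-C^2$ in (T). That factor may be replaced by $C$, since in (T) we have $C\in U\mathfrak g$, so $CM_0=0$. ∎

From now on let $V=E(\mu,\lambda)$ with $\mu\in\mathbb Z$ and $\lambda\ne0$. Let $\chi,\gamma$ be the scalars by which $Z,C$ act on $V$.

**Corollary 6** ([MM, Theorems 31, 55]). $\operatorname{Ext}^1_U(V,V)\cong\mathbb C$.

*Proof.* On an extension $0\to V\to M\to V\to0$, the element $Z-\chi$ induces a homomorphism from the quotient $V$ to the submodule $V$, that is, a scalar. This defines a linear map $\operatorname{Ext}^1_U(V,V)\to\mathbb C$. The module $M$ is $\mathfrak g$-finite because $U(\mathfrak g)$ is noetherian. So the map is injective by Corollary 5.

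To see that it is nonzero, grade $\mathfrak L$ by putting $\mathfrak g$ in degree $0$, the elements $\bar e,\bar h,\bar f$ or $p,q$ in degree $1$, and $z$ in degree $2$. Let a homogeneous $x\in\mathfrak L$ act on $V\otimes\mathbb C[\varepsilon]/(\varepsilon^2)$ as $(1+\varepsilon)^{\deg x}x$. This is a self-extension of $V$ on which $Z-\chi$ acts as $2\chi\varepsilon\ne0$. ∎

**Corollary 7** ([MM, Propositions 28, 52]). $V\otimes L(m)\cong\bigoplus_{i=0}^mE(\mu+m-2i,\lambda)$.

*Proof.* The left side is semisimple by Corollary 5. By induction, using $L(m)\otimes L(1)\cong L(m+1)\oplus L(m-1)$, it suffices to treat $m=1$.

In that case the two sides are isomorphic over $\mathfrak g$, by part 1 of the Theorem and the Clebsch–Gordan rule. For either side $M$, the number of simple summands of minimal type $k$ is $\dim M_k-\dim M_{k-d}$. So $V\otimes L(1)$ has two simple summands, with the required minimal types. This settles (S).

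In (T), $C$ acts on $V\otimes L(1)=V\oplus V$ as $\gamma+\Omega$, where
$$\Omega=\begin{pmatrix}\bar h&2\bar f\\2\bar e&-\bar h\end{pmatrix},\qquad\Omega^2=Z=\lambda^2 .$$
Since $\bar eV\ne0$, the operator $\Omega$ is not scalar. So both eigenvalues $\gamma\pm\lambda$ of $C$ occur, and (1) identifies the two summands. ∎

**Corollary 8** ([MM, Theorem 37, Corollary 57]; for Verma modules, [BL1] and [DLMZ]). *The annihilators of $V$ and of $\Delta=\Delta(\mu,\lambda)$ in $U$ both equal the ideal $J=(Z-\chi,\ C-\gamma)$.*

*Proof.* Let $s$ be an element of an algebra, and let $I$ be a subspace with $sI+Is\subseteq I$ on which $\operatorname{ad}s$ is locally nilpotent. Given $a\in I$ and $l\ge0$, we have
$$s^ma=\sum_i\binom mi(\operatorname{ad}s)^i(a)\,s^{m-i}\in Is^l\quad\text{for large }m.\tag{4}$$
Taking $s=f$ and $I=\operatorname{Ann}\Delta$ shows that $I$ kills $\Delta[f^{-1}]$. Thus $J\subseteq\operatorname{Ann}\Delta\subseteq\operatorname{Ann}V$. It remains to show that $A=U/J$ acts faithfully on $V$.

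*Step 1: $A$ is a domain.* The algebra $R=U(\mathfrak r)/(Z-\chi)$ is a domain: it is the coordinate ring of an irreducible quadric in (T), and the Weyl algebra in (S). Filtering by degree in $\mathfrak g$ therefore gives $\operatorname{gr}A=R[e,h,f]/(\sigma)$, where $\sigma$ is the leading term of $C$.

In (S), $\sigma=\chi(h^2+4ef)$, so $\operatorname{gr}A$ is a Weyl algebra over a commutative domain. In (T), $\sigma$ is a linear form whose coefficients generate the unit ideal of $R$. So $\operatorname{gr}A$ is the symmetric algebra of a direct summand of $R^3$, and it embeds in $R[e,h,f]$. In both cases $\operatorname{gr}A$, and hence $A$, is a domain.

*Step 2: reduction to a subalgebra.* Put $(x,s)=(\bar h,\bar e)$ in (T) and $(x,s)=(q,\ p^2-2\chi e)$ in (S). Let $B\subseteq A$ be the subalgebra generated by $x,u,h,e$. The element $s\in B$ commutes with $x,u,e$, and $[h,s]=2s$. So (4) applies with $I=B$, and it shows that
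$$\{a\in A:\ s^ma\in B\text{ for some }m\}$$
is a subalgebra. In (T) it contains $\bar f$ by the relation $Z=\chi$, and then $f$ by the relation $C=\gamma$. In (S) it contains $f$, because $C=\gamma$ gives $fs\in B$, and $[f,s]\in B$. So it is all of $A$. By Step 1, it now suffices to show that $B$ acts faithfully on $V$.

*Step 3: $B$ acts faithfully.* Let $n$ and $v_j\in V$ be as in Proposition 3. Since $[e,x]$ is a nonzero multiple of $u$, the vector $e^rx^rv_j$ is a nonzero multiple of $v_{j+r}$, and $e^{r+1}x^rv_j=0$. Hence the vectors $x^rv_j$, for $r,j\geq 0$, are linearly independent.

Suppose that $0\neq a\in B$ kills $V$. By PBW, write $a=\sum x^ru^lP_{rli}(h)e^i$ with polynomials $P_{rli}$. Let $i$ be least such that some $P_{rli}\ne0$. For large $j$, the vector $af^iv_j$ is a nonzero scalar times
$$\sum_{r,l}P_{rli}(n+jd)\,x^rv_{j+l}.$$
So every $P_{rli}$ with this $i$ has infinitely many zeros, a contradiction. ∎

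## References

[Bav] V. V. Bavula, *Generalized Weyl algebras and their representations*, St. Petersburg Math. J. 4 (1993), 71–92.

[BL1] V. V. Bavula and T. Lu, *Prime ideals of the enveloping algebra of the Euclidean algebra and a classification of its simple weight modules*, J. Math. Phys. 58 (2017), 011701.

[BL2] V. V. Bavula and T. Lu, *Classification of simple weight modules over the Schrödinger algebra*, Canad. Math. Bull. 61 (2018), 16–39.

[CBH] W. Crawley-Boevey and M. P. Holland, *Noncommutative deformations of Kleinian singularities*, Duke Math. J. 92 (1998), 605–635.

[CD] C. Champetier and P. Delorme, *Sur les représentations des groupes de déplacements de Cartan*, J. Funct. Anal. 43 (1981), 258–279.

[DLMZ] B. Dubsky, R. Lü, V. Mazorchuk and K. Zhao, *Category $\mathcal O$ for the Schrödinger algebra*, Linear Algebra Appl. 460 (2014), 17–50.

[Mic] J. Mickelsson, *Step algebras of semi-simple subalgebras of Lie algebras*, Rep. Math. Phys. 4 (1973), 307–318.

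[Mil] W. Miller, *Some applications of the representation theory of the Euclidean group in three-space*, Comm. Pure Appl. Math. 17 (1964), 527–540.

[MM] V. Mazorchuk and R. Mrđen, *Lie algebra modules which are locally finite over the semi-simple part*, arXiv:2001.02967. Published as *Lie algebra modules which are locally finite and with finite multiplicities over the semisimple part*, Nagoya Math. J. (online 2021). Statement numbers refer to the arXiv version of January 2020.

[Mon] S. Montarani, *Reflection functors and representations for continuous wreath-product symplectic reflection algebras*, arXiv:math/0612099.
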